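\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eproof{$\Box$\medskip}
\newcommand{\Real}{\mathbb R}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sech}{sech}

\title[All moments of the hitting function]{All moments of the boundary hitting function on a finite volume hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the distribution of the lengths of geodesics crossing a finite volume hyperbolic manifold with totally geodesic boundary, allowing cusps. We evaluate the resulting orthospectrum identities in closed form for every moment and every dimension. Classical polylogarithms suffice for the $k$-th moment exactly when the dimension is odd or $k\le 3$. The moments determine the orthospectrum, and their growth gives the Hausdorff dimension of the limit set. For surfaces we also prove a uniqueness theorem for the identities of Basmajian and Bridgeman.
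\end{abstract}

\section{Introduction}

Throughout, $X$ is a complete connected hyperbolic manifold of dimension $n\ge2$ and finite volume, with non-empty totally geodesic boundary. Its {\em orthogeodesics} are the unoriented geodesic arcs meeting $\partial X$ at right angles at both ends. Their lengths, with multiplicities, form the {\em orthospectrum} $L_X$.

For compact $X$, Basmajian \cite{Bas} proved that
\begin{equation}\label{bas}
\Vol(\partial X)=2\sum_{l\in L_X}V_{n-1}\big(\log\coth(l/2)\big),
\end{equation}
with $V_{n-1}(r)$ the volume of a ball of radius $r$ in $\Hyp^{n-1}$. Bridgeman \cite{B} and Bridgeman--Kahn \cite{BK} found functions $H_n$ for which
\begin{equation}\label{bk}
\Vol(T_1X)=\sum_{l\in L_X}H_n(l).
\end{equation}
Bridgeman and Tan \cite{BT} recognised these as the cases $k=0,1$ of identities
$$M_k(X)=\sum_{l\in L_X}F_{n,k}(l)$$
for the moments of the length of a geodesic crossing $X$. Their main theorem assumes that $X$ is compact, and gives $F_{n,k}$ as a multiple integral. They suggest that the higher moments may carry further geometric information.

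A few of these integrals have been evaluated: $F_{2,1}$ in \cite{B}, $F_{2,2}$ in \cite{BT}, and $F_{3,1}$ by Masai and McShane \cite{MM1}, using an integral formula of Calegari \cite{Cal}. Cusps on the boundary were treated for surfaces in \cite{BD,B,BT}, and for $n\ge3$, $k=1$ by Vlamis and Yarmola \cite{VY}. Vlamis \cite{V} studied a different random variable, the hitting time of the flow normal to $\partial X$. He computed its mean when $n=2$ or $n$ is odd, and its generating function when $n=3$. Recently Battista and Souto \cite{BS} recovered the orthospectrum of a closed surface cut along a multicurve from the distribution of hitting times and the Euler characteristic.

Our aim is to treat all $n$, all $k$ and all finite volume $X$ together. We evaluate every identity, identify what the moments know about $X$, and show for surfaces that the first two moments are special.

\section{Moments of the hitting length}

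Write $X=\tilde X/\Gamma$ with $\tilde X\subset\Hyp^n$ convex; we do not assume $X$ orientable. Describe an oriented geodesic of the upper half-space by its endpoints $x,y$. The Liouville measure is
$$d\mu=\frac{2^{n-1}\,dV_x\,dV_y}{|x-y|^{2n-2}}.$$
With this constant, which replaces the $2$ of \cite{BT}, the product of $\mu$ and arc length is the Riemannian volume of $T_1\Hyp^n$ (see \cite{VY}). Let $G(X)$ be the quotient by $\Gamma$ of the set of geodesics meeting $\tilde X$, and let $L$ be the length of the part in $\tilde X$. Put
$$M=L_*\mu,\qquad M_k(X)=\int_0^\infty T^k\,dM(T).$$
As in \cite{BT}, $M_0(X)$ is a constant multiple of $\Vol(\partial X)$, $M_1(X)=\Vol(T_1X)$, and $M_2(X)=2\Vol(T_1X)A(X)$, where $A(X)$ is the average time a unit vector takes to reach $\partial X$.

A {\em boundary cusp} is a cusp whose horospherical cross-section $B$ meets $\partial X$. Then $B$ is a compact flat interval bundle, of width $d$ say. Following \cite{VY}, up to a constant factor, we sum over the boundary cusps to define
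$$\kappa(X)=\sum \frac{\Vol(B)}{d^{\,n-1}}.$$
For a surface this is the number of boundary cusps.

Let $\omega=\Vol(\Sph^{n-2})$, so that $\omega=2$ when $n=2$. Define $\rho_n(l,T)=0$ for $T\le l$, and otherwise
\begin{equation}\label{rho}
\rho_n(l,T)=\frac{2\omega^2}{\sinh^2T}\int_0^{T-l}Z(Z^2-1)^{\frac{n-3}2}\,dt,\qquad Z=\frac{\cosh T\cosh l-\cosh t}{\sinh T\sinh l}.
\end{equation}
Define also
\begin{equation}\label{rhoc}
\rho^c_n(T)=\frac{2\omega}{\sinh^nT}\int_0^T(\cosh T-\cosh t)^{n-2}\,dt .
\end{equation}
Let $F_{n,k}(l)$ and $C_{n,k}$ be the $k$-th moments of these two densities. The generating function
$$\Phi_n(\sigma,l)=\int_l^\infty e^{-2\sigma T}\rho_n(l,T)\,dT$$
gives $F_{n,k}=(-\frac12)^k\partial_\sigma^k\Phi_n|_{\sigma=0}$ for integers $k\ge0$. Finally put $a=\sech^2(l/2)$, $\Lambda=\Gamma(1+\sigma)^2/\Gamma(1+2\sigma)$, and
\begin{equation}\label{pq}
p=\Lambda\,a^\sigma\,{}_2F_1(\sigma,\sigma+1;2\sigma+1;a),\qquad q=\Lambda\,a^\sigma\,{}_2F_1(\sigma,\sigma;2\sigma+1;a).
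\end{equation}
A dot denotes $\partial_\sigma$.

\begin{theorem}[Main Theorem]
Let $X$ be a finite volume hyperbolic $n$-manifold with non-empty totally geodesic boundary.
\begin{enumerate}
\item The measure $M$ has density $\sum_{l\in L_X}\rho_n(l,T)+\kappa(X)\rho^c_n(T)$. Hence for every real $k$
$$M_k(X)=\sum_{l\in L_X}F_{n,k}(l)+\kappa(X)\,C_{n,k},$$
where the last term is omitted if $\kappa(X)=0$. This is finite unless $\kappa(X)>0$ and $k\le 2-n$.
\item Let $k\ge0$ be an integer.
\begin{enumerate}
\item For $n$ odd, $F_{n,k}(l)=\pi^{n-1}\sum_{j=0}^kP_j(l,\coth l)\Li_j(e^{-2l})$, with explicit rational polynomials $P_j$.
\item For $n$ even,
$$\Phi_n=\pi^{n-2}\big(B_0\,(q\dot p-p\dot q)+B_1p^2+B_2pq+B_3q^2\big),$$
with explicit $B_i\in\Rat[\sigma,\cosh l,1/\sinh l]$. In particular $\Phi_2=4(q\dot p-p\dot q)$. Consequently $\pi^{2-n}F_{n,k}$ is a rational polynomial in $\cosh l$, $1/\sinh l$, zeta values and multiple polylogarithms of $a$, of weight at most $k+1$.
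\item If $k>2-n$, then $C_{n,k}/\omega$ is an explicit rational combination of $1,\zeta(2),\dots,\zeta(k+1)$.
\end{enumerate}
\item Suppose $\Gamma$ is non-elementary, which is automatic for $n\ge3$, and let $\delta$ be the Hausdorff dimension of its limit set. There is $K>0$ such that
$$M_k(X)\sim \frac{K\,k!}{(n-1-\delta)^k}\qquad(k\to\infty).$$
\item Fix $n$ and $k_0\ge1$. The moments $M_k(X)$ for integers $k\ge k_0$ determine, and are determined by, $L_X$ and $\kappa(X)$.
\end{enumerate}
\end{theorem}

The conclusion of (4) cannot be improved to isometry, because non-isometric surfaces can share an orthospectrum \cite{MM2}. As a sample of (2), here is the average hitting time in dimension three.

\begin{corollary}\label{three}
If $n=3$, then
$$A(X)=\frac{\pi}{2\Vol(X)}\left(\frac{\pi\kappa(X)}{12}+\sum_{l\in L_X}\Big[\frac{2l(l+2)}{e^{2l}-1}-2\log(1-e^{-2l})+\coth l\,\Li_2(e^{-2l})\Big]\right).$$
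\end{corollary}

Call a function of $l$ {\em classical} if, on some interval, it is a polynomial in algebraic functions of $e^l$ and in logarithms and polylogarithms $\Li_j$ of such functions. Section 10 of the arXiv version of \cite{BT} asserts that every $F_{2,k}$ is a sum of polylogarithms. The next theorem shows that for $k\ge4$ this holds only if multiple polylogarithms are admitted.

\begin{theorem}\label{classical}
For integers $k\ge0$, the function $F_{n,k}$ is classical if and only if $n$ is odd or $k\le3$.
\end{theorem}

Our last result is a converse to (\ref{bas}) and (\ref{bk}) for surfaces.

\begin{theorem}\label{unique}
Let $\Sigma$ be a compact surface with non-empty boundary and $\chi(\Sigma)\le-2$. Let $f$ be continuous on $(0,\infty)$, with $f(l)=O(e^{-\theta l})$ as $l\to\infty$ for some $\theta>0$. Consider the hyperbolic structures $S$ on $\Sigma$ with geodesic boundary for which $\sum_{l\in L_S}f(l)$ converges absolutely. If the sum depends only on the total length of $\partial S$, then $f$ is a linear combination of $F_{2,0}$ and $F_{2,1}$.
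\end{theorem}

We do not treat the case $\chi(\Sigma)=-1$.

\section{Cusps and the space of geodesics}

The set $\tilde X$ is bounded by a locally finite family of disjoint hyperplanes, which we call {\em walls}. We first recall the structure of the ends of $X$ (compare \cite{Koj,VY}).

\begin{lemma}\label{cusps}
The manifold $X$ is the union of a compact set and finitely many cusps. A cusp lifts either to a horoball, or to the part of a horoball between two walls tangent at its centre. Every pair of tangent walls arises in this way. There is a compact subset of $\partial X$ containing the feet of all orthogeodesics and of all normal rays that stay in $X$ forever.
\end{lemma}

{\bf Proof:} Together with the reflections in the walls, $\Gamma$ generates a lattice with quotient $X$. Choose an invariant family of disjoint horoballs for this lattice, with cocompact complement. If a mirror meets one of the horoballs, its reflection preserves that horoball, so the mirror passes through the centre. Put the centre at $\infty$. The mirrors through it are disjoint, hence parallel, and the stabiliser of $\infty$ is cocompact on a horosphere. So if there are such mirrors, they cut the horoball into slabs. This proves the first two claims.

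Outside the horoballs, distinct walls are a definite distance apart. A ray in one wall that is asymptotic to another therefore ends up inside a horoball, which proves the third claim. Finally, a normal ray starting high enough on one wall of a slab leaves through the other wall, and not at a right angle. \eproof

Let $N(R)$ count the orthogeodesics of length at most $R$. By the last claim, for a base point $o$ and some constant $K$,
\begin{equation}\label{orbit}
N(R)\le K\,\#\{\gamma\in\Gamma: d(o,\gamma o)\le R+K\}<\infty .
\end{equation}

Each wall $P$ cuts off an open disc $D_P$ at infinity, on the side away from $\tilde X$. The complement of these discs has measure zero. Otherwise the geodesics with both ends in it would contradict the ergodicity of the geodesic flow on the double of $X$. So, up to a null set, the geodesics meeting $\tilde X$ are partitioned into the sets $D_P\times D_Q$ with $P\ne Q$. On such a set, $L$ is the length between $P$ and $Q$.

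If $P$ and $Q$ are not tangent, their common perpendicular projects to an orthogeodesic. Since $\Gamma$ acts freely, each orthogeodesic comes from exactly two orbits of ordered pairs, and these have trivial stabilisers. Tangent pairs come from boundary cusps. Thus $M$ is a sum of one measure for each orthogeodesic and one for each boundary cusp.

\section{Explicit formulae for the densities}

In the hyperboloid model, the geodesic joining null vectors $\xi$ and $\xi'$ is proportional to $e^{-t}\xi+e^t\xi'$. It meets the hyperplane $\nu^\perp$ when $e^{2t}=-\langle\xi,\nu\rangle/\langle\xi',\nu\rangle$. In the upper half-space, this says that the geodesic from $x$ to $y$ crosses the hemisphere of radius $b$ about $0$, and the vertical hyperplane $\{x_1=b\}$, at the respective times
\begin{equation}\label{times}
\frac12\log\frac{b^2-|x|^2}{|y|^2-b^2}\qquad\text{and}\qquad\frac12\log\frac{b-x_1}{y_1-b},
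\end{equation}
up to additive constants independent of $b$.

\begin{lemma}\label{double}
The contribution to $M$ of an orthogeodesic of length $l$ is the image of the measure
\begin{equation}\label{kernel}
2\omega^2\,\frac{\cosh w}{\sinh^nw}\,dr\,dr',\qquad r,r'>0,\quad w=r+r'+l,
\end{equation}
under the map $L=h(r)+h(r')$, where $h(r)=\frac12\log\frac{\sinh(r+l)}{\sinh r}$. Its density is $\rho_n(l,T)$.
\end{lemma}

{\bf Proof:} Take the walls to be the hemispheres of radii $1$ and $e^l$. Write $x=e^{-r}\vartheta$ and $y=e^{l+r'}\vartheta'$ with $\vartheta,\vartheta'\in\Sph^{n-2}$. Then (\ref{times}) gives $L=h(r)+h(r')$, and
$$d\mu=\frac{dr\,dr'\,d\vartheta\,d\vartheta'}{(\cosh w-\vartheta\cdot\vartheta')^{n-1}}.$$
For $n\ge3$, the function $(\sinh w/(\cosh w-\vartheta\cdot\vartheta'))^{n-2}$ of $\vartheta'$ is the Jacobian of a M\"obius map of $\Sph^{n-2}$. Hence $\int(\cosh w-\vartheta\cdot\vartheta')^{2-n}d\vartheta'=\omega\sinh^{2-n}w$. Differentiating in $w$ gives
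$$\int_{\Sph^{n-2}}\frac{d\vartheta'}{(\cosh w-\vartheta\cdot\vartheta')^{n-1}}=\omega\,\frac{\cosh w}{\sinh^nw},$$
and for $n=2$ this is checked directly. Integrating over $\vartheta$ and counting both orientations yields (\ref{kernel}).

Now $h$ is a decreasing bijection from $(0,\infty)$ to $(l/2,\infty)$. So $T=h(r)+h(r')$ and $t=h(r)-h(r')$ are coordinates, with range $|t|<T-l$. Let $\Delta=\sinh r\sinh r'\sinh(r+l)\sinh(r'+l)$. The addition formulae give
\begin{align*}
2\sqrt\Delta\,\sinh T&=\sinh l\sinh w,\\
2\sqrt\Delta\,\cosh T&=\cosh l\cosh w-\cosh(r-r'),\\
2\sqrt\Delta\,\cosh t&=\cosh w-\cosh l\cosh(r-r').
\end{align*}
It follows that $Z=\coth w$. Also
$$dT\,dt=2h'(r)h'(r')\,dr\,dr'=\frac{\sinh^2l}{2\Delta}\,dr\,dr'=\frac{2\sinh^2T}{\sinh^2w}\,dr\,dr'.$$
So (\ref{kernel}) equals $\omega^2Z(Z^2-1)^{(n-3)/2}\sinh^{-2}T\,dT\,dt$, and integrating over $t$ gives (\ref{rho}). \eproof

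\begin{lemma}\label{cuspdensity}
The boundary cusps contribute the density $\kappa(X)\rho_n^c(T)$. For integers $k\ge0$,
\begin{equation}\label{cnk}
C_{n,k}=2\omega\Big(-\frac12\Big)^k\sum_{j\ge0}\binom{n-1+j}{j}\,\partial_\sigma^k\Big|_{\sigma=0}\left(\frac{(n-2)!}{(\sigma+j+1)\cdots(\sigma+j+n-1)}\right)^2 .
\end{equation}
\end{lemma}

{\bf Proof:} Scale a boundary cusp so that its walls are $x_1=0$ and $x_1=1$. Write $x_1=-r$ and $y_1=1+r'$. By (\ref{times}), $e^{-2L}=\xi\xi'$, where $\xi=r/(1+r)$ and $\xi'=r'/(1+r')$.

The other $n-2$ coordinates of $y$ are integrated using
$$2^{n-1}\int_{\Real^{n-2}}(D^2+|z|^2)^{1-n}\,dz=\omega D^{-n},\qquad D=1+r+r'.$$
The other coordinates of $x$, together with the direction of crossing, are taken modulo the stabiliser of the cusp. They then range over a copy of $\partial B$, which has volume $2\Vol(B)$. Summing over the cusps leaves
\begin{equation}\label{cuspkernel}
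2\omega\kappa(X)\frac{dr\,dr'}{(1+r+r')^n}=2\omega\kappa(X)\frac{\big((1-\xi)(1-\xi')\big)^{n-2}}{(1-\xi\xi')^n}\,d\xi\,d\xi' .
\end{equation}
Substitute $\xi=e^{-T-t}$ and $\xi'=e^{-T+t}$, with $|t|<T$. Then $(1-\xi)(1-\xi')=2e^{-T}(\cosh T-\cosh t)$, $1-\xi\xi'=2e^{-T}\sinh T$ and $d\xi\,d\xi'=2e^{-2T}dT\,dt$. This gives (\ref{rhoc}).

For (\ref{cnk}), expand $(1-\xi\xi')^{-n}$ in (\ref{cuspkernel}) and integrate the positive terms against $L^k=(-\frac12)^k\partial_\sigma^k(\xi\xi')^\sigma|_{\sigma=0}$, using Euler's beta integral. \eproof

The two lemmas prove the formulae in part (1) of the Main Theorem. The summand of (\ref{cnk}) is a rational function of $j$ over $\Rat$. Its poles lie at negative integers and have order at most $k+1$, and it is $O(j^{1-n-k})$. Partial fractions now prove part (2c). For example,
$$C_{2,k}=2^{2-k}(k+1)!\,\zeta(k+1),\qquad C_{3,1}=2\pi,\qquad C_{3,2}=\pi^3/3.$$
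The first two values agree with \cite{BT} and \cite{VY}.

\section{What the moments determine}

Define a rescaled tail by $\tau_l(y)=e^{(n-1)l}\int_{l+y}^\infty\rho_n(l,T)\,dT$, for $y\in\Real$.

\begin{lemma}\label{tail}
For each $l_0>0$ there is $K$ such that $\tau_l(y)\le K\min(1,e^{-3y/2})$ for all $l\ge l_0$. As $l\to\infty$, $\tau_l$ converges uniformly to a positive continuous function $\tau_\infty$.
\end{lemma}

{\bf Proof:} We have
$$h(r)-\frac l2=\frac12\log\frac{1-e^{-2r-2l}}{1-e^{-2r}}.$$
This is positive, and increases to $\eta(r)=-\frac12\log(1-e^{-2r})$ as $l\to\infty$. After multiplication by $e^{(n-1)l}$, the density (\ref{kernel}) is bounded by a constant times $e^{-(n-1)(r+r')}$, and tends to $2^n\omega^2e^{-(n-1)(r+r')}$.

Since $\int_0^\infty e^{3\eta(r)/2}e^{-(n-1)r}dr<\infty$, Markov's inequality gives the bound. Dominated convergence gives a pointwise limit, namely the tail of $\eta(r)+\eta(r')$ for the limiting density. This limit is continuous and the $\tau_l$ are monotone, so the convergence is uniform. \eproof

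\begin{lemma}\label{count}
If $\Gamma$ is non-elementary, then $0<n-1-\delta\le1$ and $N(R)\sim K_0e^{\delta R}$ for some $K_0>0$. If $\Gamma$ is elementary, then $n=2$ and $N(R)=O(e^{R/2})$.
\end{lemma}

{\bf Proof:} For $n\ge3$ the components of $\partial X$ have finite volume, so the limit set contains the ideal boundary of every wall. Thus $\Gamma$ is non-elementary and $\delta\ge n-2$. For $n=2$ an elementary $\Gamma$ is trivial or cyclic, and (\ref{orbit}) gives the bound.

Now let $\Gamma$ be non-elementary. It is geometrically finite by Lemma \ref{cusps}, and its limit set is not the whole sphere. Hence $\delta$ is its critical exponent, $0<\delta<n-1$, and its Bowen--Margulis measure is finite and mixing \cite{Sul,Tuk,Rob}.

For a finite mixing Bowen--Margulis measure, Parkkonen and Paulin \cite{PP} prove the following. If two properly immersed closed locally convex sets have finite non-zero skinning measures, then the number of their common perpendiculars of length at most $R$ is asymptotic to a positive constant times $e^{\delta R}$.

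We apply this to each of the finitely many pairs of components of $\partial X$. The skinning measure is locally finite, and its support is the set of normal vectors pointing at the limit set. This set is compact by Lemma \ref{cusps}. It is non-empty because the limit set does not lie in the ideal boundary of one wall. \eproof

{\bf Finiteness and growth:} By (\ref{rhoc}), $\rho_n^c(T)=O(Te^{-2T})$ as $T\to\infty$. Suppose $\Gamma$ is non-elementary, and put $\beta=n-1-\delta$. Then
$$e^{\beta T}M\big((T,\infty)\big)=\sum_{l\in L_X}e^{-\delta l}\,e^{\beta(T-l)}\tau_l(T-l)+o(1).$$
Consider the measure with mass $e^{-\delta l}$ at $y=T-l$ for each $l\in L_X$. By Lemma \ref{count}, these measures are uniformly bounded on unit intervals, and converge vaguely to $K_0\delta\,dy$ as $T\to\infty$. By Lemma \ref{tail}, $e^{\beta y}\tau_l(y)\le K\min(e^{\beta y},e^{-y/2})$. Therefore
\begin{equation}\label{asym}
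\lim_{T\to\infty}e^{\beta T}M\big((T,\infty)\big)=K_0\delta\int_{\Real}e^{\beta y}\tau_\infty(y)\,dy\in(0,\infty).
\end{equation}
For elementary $\Gamma$ the same bounds give $M((T,\infty))=O(e^{-T/2})$.

So every moment converges at infinity. Below the shortest ortholength only the cusps contribute, and $\rho_n^c(T)$ is asymptotic to a positive multiple of $T^{n-3}$ as $T\to0$. This completes part (1). Part (3) follows by inserting (\ref{asym}) into $M_k(X)=k\int_0^\infty T^{k-1}M((T,\infty))\,dT$.

\medskip
{\bf Recovering the orthospectrum:} The measure $T^{k_0}dM$ is finite and has an exponential tail, so its moments determine it. They therefore determine $M$. Near $T=0$ the density of $M$ is $\kappa(X)\rho^c_n(T)$, which gives $\kappa(X)$.

Suppose two manifolds have the same $M$ but different orthospectra. By (\ref{orbit}) there is a least $l$ at which the multiplicities differ. Just to the right of $l$, the two densities differ by a non-zero multiple of $\rho_n(l,T)>0$, a contradiction. Together with part (1), this proves part (4). \eproof

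\section{Odd dimensions}

For odd $n$, the integrand in (\ref{rho}) is an odd polynomial in $Z$. We expand each odd power $Z^d$ in powers $\cosh^it$. The integral $\int_0^y\cosh^it\,dt$ is a polynomial in $\cosh y$ and $\sinh y$, with terms of degree at most $i$ and of the parity of $i$, plus a multiple of $y$ when $i$ is even. Set $y=T-l$ and use $\sinh^{-2}=\coth^2-1$. We obtain
$$\rho_n(l,T)=\omega^2\,\frac{(T-l)\,U+V}{\sinh^2T},\qquad U,V\in\Rat[\coth T,\coth l],$$
where $U$ is odd in $\coth T$.

Let $\lambda_j(T)=\Li_j(e^{-2T})$ for $j\in\mathbb Z$. Then $\lambda_j'=-2\lambda_{j-1}$ and $\lambda_0=\frac12(\coth T-1)$. For $j\ge1$, the function $\lambda_{-j}(T)\sinh^2T$ is a polynomial in $\coth T$ of degree exactly $j-1$, with the parity of $j-1$. So $\rho_n$ is a finite sum
$$\rho_n(l,T)=\omega^2\sum_{j\ge1}\big((T-l)U_j+V_j\big)\lambda_{-j}(T),\qquad U_j,V_j\in\Rat[\coth l],\quad U_1=0 .$$
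Integration by parts gives
\begin{equation}\label{odd}
F_{n,k}(l)=\omega^2\sum_{j\ge1}\sum_{i\ge0}2^{-i-1}\,\partial_T^i\Big|_{T=l}\Big(T^k\big((T-l)U_j+V_j\big)\Big)\,\Li_{i+1-j}(e^{-2l}).
\end{equation}
Since $U_1=0$, only orders at most $k$ occur. Those of negative order are polynomials in $\coth l$ times $\Li_0(e^{-2l})$. As $\omega^2\in\Rat\pi^{n-1}$, this proves part (2a). \eproof

{\bf Dimension three:} Here
$$\rho_3(l,T)=8\pi^2\,\frac{(T-l)\coth T\coth l+\coth T-\coth l}{\sinh^2T}.$$
With $f(l)=l^k$, formula (\ref{odd}) becomes
$$F_{3,k}(l)=4\pi^2\left(\frac{f(l)}{\sinh^2l}+\sum_{j=0}^k2^{1-j}\Big(f^{(j+1)}(l)+(j-1)f^{(j)}(l)\coth l\Big)\Li_j(e^{-2l})\right).$$
For $k=1$ this is $8\pi^2(l+1)/(e^{2l}-1)$, the formula of \cite{MM1}. The case $k=2$, together with $C_{3,2}=\pi^3/3$ and $\Vol(T_1X)=4\pi\Vol(X)$, proves Corollary \ref{three}.

\section{The generating function in even dimensions}

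Let $n$ be even, and write $c=\cosh l$ and $s=\sinh l$. We take $\sigma>0$. The final formulae extend to $\sigma=0$ because both sides are analytic there. All sums over $\alpha$ run through $\frac12,\frac32,\frac52,\dots$. Put
$$W(r)=e^{-2\sigma h(r)},\qquad v_\alpha=\int_0^\infty e^{-\alpha(2r+l)}\,W'(r)\,dr\quad(\alpha\ge-\tfrac12),\qquad \Pi_n(\alpha)=\prod_{i=1}^{n/2-1}\Big(\alpha^2-\big(i-\tfrac12\big)^2\Big).$$
For complex $\sigma$ with positive real part, $|v_\alpha|\le e^{-\alpha l}|\sigma|/\mathrm{Re}\,\sigma$ when $\alpha>0$. So $v_\alpha$ and $\dot v_\alpha$ decay exponentially in $\alpha$.

\begin{lemma}\label{series}
We have
\begin{equation}\label{squares}
\Phi_n=\frac{2^{n-1}\omega^2}{(n-1)!}\sum_\alpha\frac{\Pi_n(\alpha)}{\alpha}\,v_\alpha^2 ,
\end{equation}
and for $\alpha\ge\frac12$
\begin{equation}\label{rec}
v_{\alpha+1}+v_{\alpha-1}=E(\alpha)\,v_\alpha,\qquad E(\alpha)=2c+2\sigma s/\alpha .
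\end{equation}
\end{lemma}

{\bf Proof:} Differentiating the binomial series for $\sinh^{1-n}w$ gives
$$\frac{\cosh w}{\sinh^nw}=\frac{2^n}{(n-1)!}\sum_\alpha\alpha\,\Pi_n(\alpha)\,e^{-2\alpha w}.$$
Insert this in (\ref{kernel}) and integrate against $W(r)W(r')$. The variables separate. Since $W(0)=0$, we have $\int_0^\infty e^{-\alpha(2r+l)}W\,dr=v_\alpha/(2\alpha)$, and (\ref{squares}) follows. Next, $W$ satisfies
$$(\cosh(2r+l)-c)\,W'=2\sigma sW.$$
Integrating this against $e^{-\alpha(2r+l)}$ gives (\ref{rec}). \eproof

\begin{lemma}\label{initial}
The functions (\ref{pq}) satisfy
\begin{equation}\label{ode}
a(1-a)\frac{dp}{da}=\sigma q,\qquad a\frac{dq}{da}=\sigma p,
\end{equation}
and $v_{\mp1/2}=q\cosh(l/2)\pm p\sinh(l/2)$.
\end{lemma}

{\bf Proof:} The system (\ref{ode}) is checked by comparing power series coefficients. We use the Legendre function $Q_\nu(c)=\int_0^\infty(c+s\cosh t)^{-\nu-1}dt$, for $\nu>-1$ (see \cite[Chapter 14]{DLMF}). It satisfies
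$$(c^2-1)Q_\sigma'=\sigma(cQ_\sigma-Q_{\sigma-1}),\qquad(c^2-1)Q_{\sigma-1}'=\sigma(Q_\sigma-cQ_{\sigma-1}).$$
Moreover $\sigma Q_{\sigma-1}\sim\Lambda a^\sigma$ and $Q_\sigma=O(a^{\sigma+1})$ as $a=2/(c+1)\to0$. So the pair $\sigma(Q_{\sigma-1}+Q_\sigma)$, $\sigma(Q_{\sigma-1}-Q_\sigma)$ solves (\ref{ode}) and has the same leading term as $p,q$. The exponents of the system at $a=0$ are $\pm\sigma$, so the two solutions coincide.

Now substitute $\coth r=\cosh t$ in the definition of $v_{\mp1/2}$. Then $W=(c+s\cosh t)^{-\sigma}$ and $e^{\pm r}=(\cosh t\pm1)/\sinh t$. Hence
$$v_{\mp1/2}=\sigma se^{\pm l/2}\int_0^\infty\frac{(\cosh t\pm1)\,dt}{(c+s\cosh t)^{\sigma+1}}=\sigma\big(e^{\pm l/2}Q_{\sigma-1}-e^{\mp l/2}Q_\sigma\big),$$
which is the stated formula. \eproof

We sum (\ref{squares}) by telescoping in two ways. The first is the Christoffel--Darboux argument. The second is a discrete version of Kramers' relation between the radial moments of the hydrogen atom.

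For $d\ge0$, let $g(\alpha)=\alpha^{d+1}$, and let $\psi$ be the unique polynomial with $\psi(\alpha)+\psi(\alpha-1)=2g(\alpha)E(\alpha)$. Define
\begin{align*}
R_d(\alpha)&=g(\alpha+1)-g(\alpha-1)-\tfrac12\big(\psi(\alpha)-\psi(\alpha-1)\big)E(\alpha),\\
J_d(\alpha)&=g(\alpha)v_{\alpha+1}^2+g(\alpha+1)v_\alpha^2-\psi(\alpha)v_\alpha v_{\alpha+1}.
\end{align*}

\begin{lemma}\label{telescope}
We have
$$\sum_\alpha\frac{v_\alpha^2}\alpha=\frac{q\dot p-p\dot q}2\qquad\text{and}\qquad\sum_\alpha R_d(\alpha)v_\alpha^2=-J_d(-\tfrac12).$$
\end{lemma}

{\bf Proof:} Let $D(\alpha)=v_\alpha\dot v_{\alpha+1}-\dot v_\alpha v_{\alpha+1}$. From (\ref{rec}) and its $\sigma$-derivative, $D(\alpha)-D(\alpha-1)=2sv_\alpha^2/\alpha$. By Lemma \ref{initial}, $-D(-\frac12)=s(q\dot p-p\dot q)$. This gives the first sum.

For the second, (\ref{rec}) gives
$$g(\alpha)(v_{\alpha+1}^2-v_{\alpha-1}^2)=\tfrac12\big(\psi(\alpha)+\psi(\alpha-1)\big)v_\alpha(v_{\alpha+1}-v_{\alpha-1}).$$
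Substituting this and using (\ref{rec}) once more, we find $J_d(\alpha)-J_d(\alpha-1)=R_d(\alpha)v_\alpha^2$. \eproof

{\bf Proof of part (2b):} The function $R_d$ is a combination of $\alpha^d,\dots,\alpha^0,\alpha^{-1}$ over $\Rat[\sigma,c,s]$. Its leading coefficient is $-2(d+1)s^2$, and its coefficient of $\alpha^{-1}$ is divisible by $\sigma$. Solving a triangular system, we can therefore write
$$\frac{\Pi_n(\alpha)}\alpha=\frac b\alpha+\sum_{d=0}^{n-3}b_dR_d(\alpha),\qquad b,b_d\in\Rat[\sigma,c,1/s],\qquad b|_{\sigma=0}=\Pi_n(0)\ne0 .$$
By Lemmas \ref{series} and \ref{telescope},
\begin{equation}\label{even}
\Phi_n=\frac{2^{n-1}\omega^2}{(n-1)!}\left(\frac b2\,(q\dot p-p\dot q)-\sum_{d=0}^{n-3}b_dJ_d(-\tfrac12)\right).
\end{equation}
Each $J_d(-\frac12)$ is a combination, over $\Rat[\sigma,c,s]$, of
$$v_{\mp1/2}^2=\tfrac12\big((c+1)q^2+(c-1)p^2\big)\pm spq,\qquad v_{-1/2}v_{1/2}=\tfrac12\big((c+1)q^2-(c-1)p^2\big).$$
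As $\omega^2\in\Rat\pi^{n-2}$, formula (\ref{even}) has the required form.

To extract the moments, write $p=\Lambda\sum p_j\sigma^j$ and $q=\Lambda\sum q_j\sigma^j$. Then $p_0=q_0=1$, and (\ref{ode}) gives
$$dp_{j+1}=q_j\Big(\frac{da}a+\frac{da}{1-a}\Big),\qquad dq_{j+1}=p_j\,\frac{da}a .$$
By (\ref{pq}), both $p_j$ and $q_j$ equal $\log^j(a)/j!+o(1)$ as $a\to0$. So they are sums of iterated integrals of $da/a$ and $da/(1-a)$ of length $j$, regularised at $0$. These are the multiple polylogarithms of weight $j$. Finally
\begin{equation}\label{wronskian}
q\dot p-p\dot q=\Lambda^2\sum_{i,j\ge0}(i-j)\,p_iq_j\,\sigma^{i+j-1},\qquad\log\Lambda=\sum_{j\ge2}\frac{(2-2^j)\zeta(j)}j(-\sigma)^j .
\end{equation}
Giving $\zeta(j)$ weight $j$, the coefficient of $\sigma^k$ in (\ref{even}) has weight at most $k+1$. This completes the proof of the Main Theorem. \eproof

{\bf Dimensions two and four:} Let $\mathcal R(a)=\Li_2(a)+\frac12\log a\log(1-a)$ be the Rogers dilogarithm. We have $p_1=\log\frac a{1-a}$, $q_1=\log a$ and $p_2-q_2=-2\mathcal R(a)$. So $\Phi_2=4(q\dot p-p\dot q)$ returns
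$$F_{2,0}=-4\log(1-a),\qquad F_{2,1}=8\mathcal R(a),$$
the summands of Basmajian and Bridgeman. For $n=4$, formula (\ref{even}) reads
$$\frac{3\Phi_4}{16\pi^2}=\Big(\frac{3\sigma^2c^2}{s^2}-\sigma^2-\frac12\Big)(q\dot p-p\dot q)+\frac{(c+1)^2q^2-(c-1)^2p^2}{4s^2}-\frac{3\sigma c}{s^2}\big(pq-\sigma(c+1)q^2+\sigma(c-1)p^2\big).$$
In particular, the Bridgeman--Kahn summand in dimension four is
$$F_{4,1}=\frac{4\pi^2}3\Big((6-4\log a)\frac{\cosh l}{\sinh^2l}-(1-a)\log(1-a)-4\mathcal R(a)\Big).$$

\section{When classical polylogarithms suffice}

We now prove Theorem \ref{classical}. Odd $n$ is covered by part (2a). For even $n$ and $k\le3$, only iterated integrals of length at most four occur. These are polynomials in $\log a$, $\log(1-a)$ and polylogarithms of $a$, $1-a$ and $a/(a-1)$; see \cite{Kol,RV}.

Let $n$ be even and $k\ge4$. We use a familiar obstruction: classical polylogarithms have metabelian monodromy. By (\ref{even}), (\ref{wronskian}) and $b|_{\sigma=0}\ne0$,
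\begin{equation}\label{top}
F_{n,k}=K\,(p_{k+1}-q_{k+1})+\big(\text{a polynomial in }c,\ 1/s\text{ and }p_j,q_j\text{ for }j\le k\big),
\end{equation}
where $K$ is a non-zero constant.

Suppose $F_{n,k}$ is classical. Regard the algebraic functions in its expression, together with $s$, as functions of $a$. Remove from the $a$-sphere the points $0,1,\infty$, all branch points of these functions, and all points where a non-constant one takes the value $0$, $1$ or $\infty$. Fix a base point $a_0$ at which the expression is valid. Let $H$ be the finite index subgroup of the fundamental group that fixes the germs of all these algebraic functions. Write $H'=[H,H]$ and $H''=[H',H']$.

If $z$ is one of these functions, continuation along a loop in $H$ adds a constant to $\log z$, and adds a polynomial in $\log z$ to $\Li_j(z)$. So $H'$ fixes $\log z$ and acts on $\Li_j(z)$ by commuting translations. Therefore $H''$ fixes $F_{n,k}$.

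On the other hand, the column vector $Y=(\sum p_j\sigma^j,\sum q_j\sigma^j)$ satisfies
$$dY=\sigma\Big(e_+\frac{da}{a(1-a)}+e_-\frac{da}a\Big)Y,\qquad e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Put $e_0=[e_+,e_-]$. Continuation along a loop multiplies $Y(a_0)$ by a transport matrix, which is a power series in $\sigma$. Say that the loop has {\em type} $(m,e)$ if this matrix is $I+\lambda\sigma^me+O(\sigma^{m+1})$ with $\lambda\ne0$. The commutator of loops of types $(m,e)$ and $(m',e')$ has type $(m+m',[e,e'])$, provided the bracket is non-zero.

Of the two forms above, only the first has a residue at $1$, and only the second has a residue at $\infty$. So suitable powers of loops around these points lie in $H$ and have types $(1,e_+)$ and $(1,e_-)$. Since $[e_0,e_\pm]=\pm2e_\pm$, the group $H'$ contains the types $(m,e_0)$ for even $m\ge2$ and $(m,e_\pm)$ for odd $m\ge3$. Hence $H''$ contains the types $(m,e_+)$ for odd $m\ge5$ and $(m,e_0)$ for even $m\ge6$.

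Take such a loop with $m=k+1$. It leaves $p_j(a_0)$ and $q_j(a_0)$ unchanged for $j\le k$. Since $Y(a_0)=(1,1)+O(\sigma)$, it changes $p_{k+1}(a_0)-q_{k+1}(a_0)$ by $\lambda$ or $2\lambda$. By (\ref{top}) it changes $F_{n,k}(a_0)$, a contradiction. \eproof

\section{The first two moments are special}

To prove Theorem \ref{unique} we degenerate $S$ so as to isolate an ideal pentagon. Bridgeman \cite{B} used this pentagon to derive Abel's equation from (\ref{bk}); we argue in the opposite direction. The following fact is classical (see \cite{HO} for stronger results), and we include a proof.

\begin{lemma}\label{abel}
For $x,y\in(0,1)$, put $\xi=\frac{x(1-y)}{1-xy}$ and $\xi'=\frac{y(1-x)}{1-xy}$. Suppose that $g$ is continuous on $[0,1)$, that $g(0)=0$, and that
$$g(1-x)+g(1-y)+g(xy)+g(\xi)+g(\xi')$$
is constant. Then $g$ is a multiple of $\mathcal R$.
\end{lemma}

{\bf Proof:} Letting $y\to0$ shows that $g$ extends continuously to $1$ and that $g(x)+g(1-x)$ is constant. It follows that
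$$g(x)+g(y)=g(xy)+g(\xi)+g(\xi').$$
Integrate this against a bump function of $y$, and in each term on the right take the argument of $g$ as the variable of integration. This shows that $g$ is smooth on $(0,1)$.

Put $\phi(x)=x(1-x)g'(x)$. Applying $x\partial_x-y\partial_y$ to the equation gives
$$\phi(\xi)+(1-\xi)\,\phi\Big(\frac{\xi'}{1-\xi}\Big)=\phi(\xi')+(1-\xi')\,\phi\Big(\frac\xi{1-\xi'}\Big).$$
Applying $\partial_\xi\partial_{\xi'}$ then gives $y(1-y)\phi''(y)=x(1-x)\phi''(x)$, so this quantity is constant. Hence $g$ is a combination of $\mathcal R$, $\log x$, $\log(1-x)$ and $1$. The last three are excluded by the behaviour of $g$ at $0$ and $1$. \eproof

{\bf Proof of Theorem \ref{unique}:} Cut $\Sigma$ along disjoint arcs into $2|\chi(\Sigma)|\ge4$ hexagons. Erase two arcs so that three of the hexagons merge into a decagon.

Let $\Omega$ be the ideal pentagon with vertices $0,xy,y,1,\infty$. The five common perpendiculars of its non-adjacent sides have $a$-values $1-x$, $1-y$, $xy$, $\xi$, $\xi'$. Let $P(\Omega)$ and $B(\Omega)$ be the sums of $f$ and of $F_{2,0}$ over their lengths. Then
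$$B(\Omega)=-4\log\frac{xy(1-x)(1-y)}{1-xy},$$
which is not constant.

Assign small lengths $\varepsilon_i$ to the remaining arcs. Move the terminal endpoint of each side of $\Omega$ slightly back along the circle. By the implicit function theorem, applied to the quantities $\sinh^2(\varepsilon_i/2)$, we can make consecutive sides lie at the prescribed distances, continuously in $\Omega$. This gives a right-angled decagon with short sides of lengths $\varepsilon_i$. Glue it to the right-angled hexagons with the prescribed short sides, to get a hyperbolic structure $S$ on $\Sigma$.

The orthogeodesics of $S$ that cross no arc are the arcs themselves and five perpendiculars in the decagon. One that crosses the arcs $j\ge1$ times is determined by its itinerary, so there are $O(5^j)$ of these. Each is cut into $j+1$ segments. A segment joins a short side of a polygon either to another short side or to a non-adjacent long side, since two perpendiculars to the same side cannot meet. The least length $D$ of such a segment tends to infinity as $\max\varepsilon_i\to0$. So these orthogeodesics contribute
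$$O\Big(\sum_{j\ge1}5^je^{-\theta(j+1)D}\Big)=o(1)$$
to $\sum|f(l)|$. The same argument applies to $F_{2,0}$.

Put $u_i=F_{2,0}(\varepsilon_i)$, and define $\tilde f$ by $\tilde f\circ F_{2,0}=f$. As $\min u_i\to\infty$, we have shown that, locally uniformly in $\Omega$,
\begin{equation}\label{degenerate}
\sum_{l\in L_S}f(l)=\sum_i\tilde f(u_i)+P(\Omega)+o(1),\qquad 2\,\mathrm{Length}(\partial S)=\sum_iu_i+B(\Omega)+o(1).
\end{equation}

Fix $\Omega_1$ at which $dB\ne0$. Given $\Omega$, let $t=B(\Omega)-B(\Omega_1)$. Compare the surface with parameters $(\Omega;u,u,\dots,u)$ to the one with parameters $(\Omega';u+t,u,\dots,u)$. By (\ref{degenerate}) and the intermediate value theorem, for large $u$ we can choose $\Omega'$ so that the boundary lengths agree, with $\Omega'\to\Omega_1$ as $u\to\infty$. The hypothesis and (\ref{degenerate}) then give
$$\lim_{u\to\infty}\big(\tilde f(u+t)-\tilde f(u)\big)=P(\Omega)-P(\Omega_1).$$
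The set of $t$ for which the limit on the left exists is a subgroup of $\Real$. It contains an interval, so it is all of $\Real$. The limit is additive and measurable in $t$, and so equals $\lambda t$ for a constant $\lambda$.

Thus $P-\lambda B$ is constant. Regarded as a function of $a$, the difference $f-\lambda F_{2,0}$ satisfies the hypotheses of Lemma \ref{abel}. It is therefore a multiple of $F_{2,1}=8\mathcal R$. \eproof

By Lemma \ref{tail}, $F_{2,k}(l)$ is asymptotic to a positive multiple of $l^ke^{-l}$, so these functions are linearly independent. Hence, for $\chi(\Sigma)\le-2$, no non-trivial finite linear combination of $M_2,M_3,\dots$ is a function of the boundary length on the Teichm\"uller space of $\Sigma$.

\end{document}
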